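# Fixed-Delay Reliability of Degraded Broadcast Channels with Feedback, and Related Erasure Channel Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an $N$-receiver discrete memoryless broadcast channel with output feedback, over which independent bit streams must be decoded within a fixed delay. We provide a single-letter outer bound on the rates and on the exponent with which the error probability decays in the delay. The bound holds for every such channel and is expressed through a nested Gallager function. Furthermore, we show that it is tight for two-receiver physically degraded channels and for $N$-receiver channels with nested outputs. Tightness holds for all exponents below a positive threshold, and for all exponents when a bit can be signalled quickly without error. In particular, we obtain the whole tradeoff for broadcast channels with nested erasures and public feedback, for any alphabet and any number of receivers. On the binary two-receiver erasure channel the tradeoff is strictly better than that of every linear code.

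## I. Introduction

The capacity region of the degraded broadcast channel is achieved by superposition coding [1]–[3], and feedback does not enlarge it when the channel is physically degraded [4]. Degraded channels also supply the standard outer bounds for general channels with feedback. One orders the receivers and gives each the outputs and messages of its predecessors, as has been done for Gaussian [5] and erasure channels [6], [7].

Feedback has a much larger effect on reliability than on capacity when bits arrive steadily and each has a deadline. For a single receiver this problem was studied by Sahai [8], [9], and it is closely tied to control over noisy links [10]. Sahai derived the *uncertainty-focusing bound* on the exponent of the error probability with respect to delay. For symmetric channels it is given by $\alpha=E_0(\lambda)=\lambda R$, where $E_0$ is Gallager's function. He showed that this exponent is attained on erasure channels and when error-free flow control is available. For other channels he gave a code with a smaller exponent.

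For broadcast channels, refined results are available in other settings. These include achievable block error exponents without feedback [3], [11], exponential strong converses with feedback [12], and the reliability of a common message under variable-length coding [13]. For the two-receiver erasure channel, finite-length performance has been studied with an emphasis on linear codes [14]. To our knowledge, the fixed-delay reliability of independent streams has remained open even for the binary degraded erasure channel.

**Contributions of this work**

We introduce a function $E(\boldsymbol\lambda)$ with one parameter per receiver. We show that rates $\boldsymbol R$ and delay exponent $\alpha$ can be achieved only if

$$\min_{\boldsymbol\lambda\ge 0:\ \boldsymbol\lambda\cdot\boldsymbol R=\alpha}E(\boldsymbol\lambda)\ \ge\ \alpha. \tag{1}$$

This holds for every broadcast channel with feedback and every ordering of its receivers. For the degraded channels defined in Section II we show that (1) is also sufficient, up to closure, in two cases. The first is that $\alpha$ is below a positive constant depending only on the channel, which is the high-rate end of the tradeoff. The second is that error-free signalling is possible, and it covers nested erasure channels at all rates. Finally, we show that linear codes, which achieve capacity on erasure channels, fail to achieve (1).

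The outer bound combines the ordering of receivers in [5]–[7] with the moment method of Arıkan [15], in the feedback form given by Bunte and Lapidoth [16]. From Sahai [8] our code takes the use of a block queue, rateless random codewords and list disambiguation. The deletion instruction in our flow control is a familiar device of interactive coding [17]. The new elements are the nested functional, the matching decoding metrics, and the feedback rule that keeps the superposed layers in balance.

## II. Notation, channel model and codes

**Notation**

Logarithms are natural and $[N]=\{1,\dots,N\}$. Vectors are in boldface, and $y^k=(y_1,\dots,y_k)$. For $\boldsymbol\lambda\ge0$ we write $|\boldsymbol\lambda|=\sum_k\lambda_k$ and $r_k=1/(1+\lambda_k)$.

**Channel model**

The channel $W(y^N|x)$ is memoryless and has finite alphabets. In each slot the transmitter sends $X$ and receiver $k$ observes $Y_k$. The transmitter learns all outputs at the end of the slot.

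We call the channel *degraded* if receiver 1 has positive capacity and one of the following holds.

- *Nested outputs:* $Y_{k-1}$ is a function of $Y_k$ for $k=2,\dots,N$.
- *Two physically degraded receivers:* $N=2$ and $W(y_1,y_2|x)=W_2(y_2|x)W'(y_1|y_2)$.

Every physically degraded channel has nested outputs if each receiver also observes the outputs of the weaker ones.

**Example 1.** In the erasure channel with public feedback, an i.i.d. vector $\boldsymbol Z\in\{0,1\}^N$ is drawn in each slot, independently of the input. Every receiver observes $\boldsymbol Z$, and receiver $k$ also observes $X$ if $Z_k=1$. Let $\epsilon_k=\Pr(Z_k=0)<1$. If $Z_1\le\dots\le Z_N$, the outputs are nested.

**Streams and codes**

Receiver $k$ wants a stream of rate $R_k>0$, of which $\lfloor tR_k/\log2\rfloor$ bits have reached the transmitter by the start of slot $t$. All bits are independent and uniform. A code with delay $d$ consists of the following.

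- A random variable $\Theta$, independent of the streams and the channel, and known to all nodes.
- An encoder that selects each input as a function of $\Theta$, the bits that have arrived and all past outputs.
- For each $k$, a decoder that estimates each bit arriving in slot $t$ from $\Theta$ and the outputs of receiver $k$ up to slot $t+d$.

Let $P_e$ be the supremum of the error probabilities of the individual bits. A pair $(\boldsymbol R,\alpha)$ with $\alpha>0$ is *achievable* if, for infinitely many $d$, there is a code with delay $d$ and $P_e\le e^{-\alpha d}$. We denote by $\mathcal A$ the closure of the set of achievable pairs, and consider only its points with positive coordinates.

**The nested Gallager function**

Let $p=p(u_1)p(u_2|u_1)\cdots p(u_N|u^{N-1})$ be a law on finite sets, where $u_N=x$ is the channel input. Set $G_N(u^N,y^N)=W(y^N|u_N)$ and, for $k=N,\dots,1$,

$$G_{k-1}(u^{k-1},y^{k-1})=\sum_{y_k}\Big(\sum_{u_k}p(u_k|u^{k-1})\,G_k(u^k,y^k)^{r_k}\Big)^{1/r_k}. \tag{2}$$

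The last of these is a number $G_0(\boldsymbol\lambda,p)$. We define

$$E(\boldsymbol\lambda)=\sup_p\,\big(-\log G_0(\boldsymbol\lambda,p)\big).$$

For $N=1$ this is Gallager's function. By Carathéodory's theorem, $u_k$ need take at most $1+\prod_{i\le k}|\mathcal Y_i|$ values for $k<N$. Power means increase with their exponent, so $E$ is nondecreasing in each coordinate. It is lower semicontinuous, being a supremum of continuous functions.

The main symbols are collected in Table I.

**Table I. Summary of notation**

| Symbol | Meaning |
|---|---|
| $R_k$, $d$, $\alpha$ | Rate of stream $k$, delay, delay exponent |
| $\mathcal A$ | Closure of the set of achievable pairs $(\boldsymbol R,\alpha)$ |
| $E(\boldsymbol\lambda)$ | Nested Gallager function |
| $\Phi$ | Nested functional used in the outer bound |
| $\psi_k$ | Decoding metric for layer $k$ |
| $z_j$, $V$ | Deficit of decoding task $j$, potential of the deficits |

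## III. Preliminaries

The three lemmas of this section are proved in Appendix A.

Let $\mu(\boldsymbol m,\boldsymbol b)\ge0$ be a finite array. In our application $m_k$ is a message and $b_k$ is the history of receiver $k$. With $\|f\|_{m_k}=(\sum_{m_k}f^{r_k})^{1/r_k}$, define

$$\Phi(\mu)=\sum_{b_1}\bigg\|\sum_{b_2}\Big\|\cdots\sum_{b_N}\|\mu\|_{m_N}\cdots\Big\|_{m_2}\bigg\|_{m_1}.$$

Lemma 2 lists the elementary properties of this functional.

**Lemma 2.** Let $\kappa=\min_k r_k$.

1. $\Phi(\mu+\mu')^\kappa\le\Phi(\mu)^\kappa+\Phi(\mu')^\kappa$.
2. Suppose that, for every $k$ and $b^k$, at most $M_k$ values of $m_k$ occur with $b^k$ in the support of $\mu$. Then $\Phi(\mu)\le\prod_kM_k^{\lambda_k}\sum\mu$.
3. Appending an independent uniform bit to $m_k$ multiplies $\Phi$ by $2^{\lambda_k}$.

Lemma 3 bounds the effect of one channel use, whatever the encoder does with the feedback.

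**Lemma 3.** Let $x(\boldsymbol m,\boldsymbol b)$ be any function. Let $\mu'=\mu(\boldsymbol m,\boldsymbol b)W(y^N|x(\boldsymbol m,\boldsymbol b))$, with $(b_k,y_k)$ as the new history of receiver $k$. Then

$$\Phi(\mu')\ge e^{-E(\boldsymbol\lambda)}\,\Phi(\mu).$$

Lemma 4 expresses $G_0$ as an exponential moment. For given $\boldsymbol\lambda$ and $p$, define the *metrics*

$$\psi_k(u^k,y^k)=\frac{G_k(u^k,y^k)^{r_k}}{\sum_{u'}p(u'|u^{k-1})\,G_k(u^{k-1},u',y^k)^{r_k}},$$

with $\psi_k=1$ when the denominator vanishes. Then

$$\sum_{u_k}p(u_k|u^{k-1})\,\psi_k(u^k,y^k)=1. \tag{3}$$

**Lemma 4.** If $(U^N,Y^N)$ has law $pW$, then every $\psi_k(U^k,Y^k)$ is positive almost surely, and

$$\mathbb E\prod_{k}\psi_k(U^k,Y^k)^{-\lambda_k}=G_0(\boldsymbol\lambda,p).$$

## IV. Outer bound for N receivers

In this section the channel is arbitrary. Let $n_0=\sum_k(1+R_k/\log2)$, which bounds the number of bits arriving in one slot.

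**Theorem 5.** If $\eta=\boldsymbol\lambda\cdot\boldsymbol R-E(\boldsymbol\lambda)>0$, then every code with delay $d$ satisfies

$$P_e\ \ge\ \frac{(e^{\kappa\eta}-1)^{1/\kappa}}{n_0\,4^{|\boldsymbol\lambda|}}\;e^{-(d+1)\,\boldsymbol\lambda\cdot\boldsymbol R}. \tag{4}$$

Hence every $(\boldsymbol R,\alpha)\in\mathcal A$ satisfies (1). Both statements hold for every ordering of the receivers.

*Proof.* On a finite horizon there are finitely many deterministic codes, so we may take $\Theta$ to be finite-valued. We include it in $b_1$.

At the end of slot $t$, let $m_k$ be the bits of stream $k$ that have arrived, and let $b_k$ contain the outputs of receiver $k$. Let $\mathcal E_t$ be the event that all bits with deadline at most $t$ are decoded correctly. Define

$$\mu_t=\Pr(\boldsymbol m,\boldsymbol b,\mathcal E_t),\qquad \xi_t=\Pr(\boldsymbol m,\boldsymbol b,\mathcal E_{t-1}\setminus\mathcal E_t).$$

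Then $\Phi(\mu_0)=1$ and $\sum\xi_t\le n_0P_e$.

On $\mathcal E_{t-1}$, the history $b^k$ determines all bits of $m_k$ that arrived before slot $t-d$. This leaves at most $2e^{(d+1)R_k}$ values of $m_k$. By Lemma 2(2), with $\Gamma=2^{|\boldsymbol\lambda|}e^{(d+1)\boldsymbol\lambda\cdot\boldsymbol R}$,

$$\Phi(\mu_t)\le\Gamma,\qquad \Phi(\xi_t)\le\Gamma n_0P_e. \tag{5}$$

Let $a_k(t)$ bits of stream $k$ arrive in slot $t$, and put $g_t=e^{-E(\boldsymbol\lambda)}2^{\sum_k\lambda_ka_k(t)}$. The array $\mu_t+\xi_t$ results from $\mu_{t-1}$ by appending these bits and using the channel once. Therefore

$$\begin{aligned}
g_t^\kappa\,\Phi(\mu_{t-1})^\kappa&\le\Phi(\mu_t+\xi_t)^\kappa&&\text{by Lemmas 2(3) and 3}\\
&\le\Phi(\mu_t)^\kappa+(\Gamma n_0P_e)^\kappa&&\text{by Lemma 2(1) and (5).}
\end{aligned}$$

Let $\Pi_t=g_1\cdots g_t$, so that $\Pi_t\ge2^{-|\boldsymbol\lambda|}e^{t\eta}$. Dividing by $\Pi_t^\kappa$ and summing over the slots gives

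$$1\le\frac{\Phi(\mu_t)^\kappa}{\Pi_t^\kappa}+(\Gamma n_0P_e)^\kappa\sum_{s=1}^t\Pi_s^{-\kappa}\le\frac{\Gamma^\kappa}{\Pi_t^\kappa}+\frac{(2^{|\boldsymbol\lambda|}\Gamma n_0P_e)^\kappa}{e^{\kappa\eta}-1}.$$

Letting $t\to\infty$ proves (4).

By (4), an achievable pair satisfies $E(\boldsymbol\lambda)\ge\boldsymbol\lambda\cdot\boldsymbol R$ whenever $\boldsymbol\lambda\cdot\boldsymbol R<\alpha$. This implication passes to limits of achievable pairs. If $\boldsymbol\lambda\cdot\boldsymbol R=\alpha$, then $E(\boldsymbol\lambda)\ge E(\theta\boldsymbol\lambda)\ge\theta\alpha$ for every $\theta\in(0,1)$, which gives (1). No property of the ordering was used. ∎

## V. Achievability for degraded channels

Throughout this section the channel is degraded. We say that it satisfies $\mathsf Z(h)$ if there is a feedback protocol with the following properties.

- It conveys one bit to all receivers without error.
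- Every receiver knows when it ends.
- Its duration $D$ satisfies $\mathbb Ee^{hD}<\infty$ for both values of the bit.

For instance, $\mathsf Z(h)$ holds for all $h$ if receiver 1 has positive zero-error capacity.

**Theorem 6.** For every degraded channel there is an $\alpha_0>0$ with the following property. Assume that $\alpha\le\alpha_0$, or that $\mathsf Z(h)$ holds for all $h<\alpha$. Then $(\boldsymbol R,\alpha)\in\mathcal A$ if and only if (1) holds.

Necessity is Theorem 5. For sufficiency we construct a variable-length block code and use it to serve a queue.

**Flow control**

The code is a sequence of steps. A *control step* conveys one bit to all receivers. A *data step* delivers a frame of $\ell$ slots whose inputs come from a fresh random codebook, so that they are i.i.d. given the past. The next lemma, proved in Appendix B, shows that the steps can be carried out at a small cost in time.

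**Lemma 7.** There is an $\alpha_0>0$, depending only on the channel, such that the following holds. Assume that $0<h<\alpha_0$ or that $\mathsf Z(h)$ holds. Then, for arbitrarily large $\ell$, the steps of the code below can be carried out so that, for some $B=B(\ell)\ge1$:

1. Given the past, the duration $D$ of a control step satisfies $\mathbb Ee^{hD}\le B$.
2. Given the past, a data step satisfies $\mathbb E[e^{hD}f]\le2e^{h\ell}\,\mathbb E_0f$. Here $f$ is any nonnegative function of the transmitted codeword symbols and the outputs in the delivered frame, and $\mathbb E_0$ refers to their i.i.d. law.
3. Fix a time that is a multiple of $\ell$. If the transmitter has no step pending, let $\rho$ be the wait until a step can begin, and otherwise let $\rho=0$. Then $\mathbb Ee^{h\rho}\le2$.
4. Suppose that a step ends at time $F$, and let $t\ge F$. Given the past up to $F$, with probability at least $1-Be^{-h(t-F)}$ every receiver knows at time $t$ all control bits and the positions of all delivered frames up to $F$.

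**Preprocessing**

Fix $h>0$ as in Lemma 7, and fix $\sigma>0$ such that

$$E(\boldsymbol\lambda)>h\quad\text{whenever }\boldsymbol\lambda\ge0\text{ and }\boldsymbol\lambda\cdot\boldsymbol R=\sigma. \tag{6}$$

*Tasks.* A *mode* is a law $p$ together with metrics $\psi_1,\dots,\psi_N$ as in Section III. We use a set $\mathcal T$ of decoding tasks. Task $j$ recovers the message of a layer $k(j)$ once the lower layers are known, and earns a *score* $\iota_j$ in each data slot.

- For nested outputs there is one task per layer, with $\iota_k=\log\psi_k(U^k,Y^k)$. Receivers $k,\dots,N$ all know $Y^k$ and can perform it.
- For two physically degraded receivers, the factor $W'(y_1|y_2)$ cancels from $\psi_2$, so receiver 2 can evaluate $\psi_2$. We add a third task, with $k(3)=1$. Using $\Theta$, receiver 2 passes $Y_2$ through a simulated copy of $W'$ to obtain $\tilde Y_1$, which we count among the outputs. We set $\iota_3=\log\psi_1(U_1,\tilde Y_1)$.

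In both cases the transmitter can compute all scores.

*Modes.* Let $\Omega=\{\boldsymbol\omega\ge0:\sum_j\omega_jR_{k(j)}=\sigma\}$. For $\boldsymbol\omega\in\Omega$ put $\lambda_k=\sum_{j:k(j)=k}\omega_j$. By (6) there is a $p$ with $G_0(\boldsymbol\lambda,p)<e^{-h}$. We claim that the corresponding mode satisfies

$$\mathbb E_0\,e^{-\boldsymbol\omega\cdot\boldsymbol\iota}\le G_0(\boldsymbol\lambda,p)<e^{-h}.$$

For nested outputs this is Lemma 4. In the other case choose $\theta\in[0,1]$ with $\omega_1=\theta\lambda_1$. Then

$$e^{-\boldsymbol\omega\cdot\boldsymbol\iota}=\big(e^{-\lambda_1\iota_1-\lambda_2\iota_2}\big)^\theta\big(e^{-\lambda_1\iota_3-\lambda_2\iota_2}\big)^{1-\theta}.$$

Each bracket has mean $G_0(\boldsymbol\lambda,p)$ by Lemma 4, so Hölder's inequality proves the claim.

For a fixed mode, $\mathbb E_0e^{-\boldsymbol\omega\cdot\boldsymbol\iota}$ is continuous in $\boldsymbol\omega$, and $\Omega$ is compact. Hence there are a finite family of modes and an $h'>h$ such that, for every $\boldsymbol\omega\in\Omega$, some mode of the family satisfies

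$$\mathbb E_0\,e^{-\boldsymbol\omega\cdot\boldsymbol\iota}\le e^{-h'}. \tag{7}$$

Let $I$ bound $|\iota_j|/R_{k(j)}$ almost surely, for all tasks and all modes of the family. Let $b$ bits suffice to name a mode or the instruction "stop".

*Potential.* For a constant $s>0$ and $\boldsymbol z\in\mathbb R^{\mathcal T}$, define

$$V(\boldsymbol z)=\sigma s\,\log\sum_{j\in\mathcal T}\exp\Big(\frac{z_j}{sR_{k(j)}}\Big).$$

**Observations**

1. $\nabla V(\boldsymbol z)\in\Omega$ for every $\boldsymbol z$.
2. $0\le V(\boldsymbol z)-\sigma\max_j z_j/R_{k(j)}\le\sigma s\log|\mathcal T|$.
3. If $|\Delta_j|\le aR_{k(j)}$ for all $j$, then $V(\boldsymbol z-\boldsymbol\Delta)\le V(\boldsymbol z)-\nabla V(\boldsymbol z)\cdot\boldsymbol\Delta+\sigma a^2/(2s)$.

The last observation holds because the second derivative of $V$ along $\boldsymbol\Delta$ is $\sigma/s$ times the variance of a variable bounded by $a$.

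We choose $\ell$ as in Lemma 7, then an integer $L$, and then $s$, so that

$$2e^{(h-h')\ell}\le\tfrac12,\qquad B^b\,2^{-L}\le\tfrac14,\qquad e^{\sigma(L\ell I)^2/(2s)}\le2. \tag{8}$$

The following algorithm sends messages $m_k\in[M_k]$, $k\in[N]$. For each slot and mode, $\Theta$ supplies an independent superposition codebook. In it, for each $k$ and $m^k$, a symbol $U_k(m^k)$ is drawn from $p(\cdot\,|\,U_1(m^1),\dots,U_{k-1}(m^{k-1}))$, independently given the lower layers. A data slot carries $U_N(m^N)$.

**Algorithm I**

*Phase 1.* Set the *deficits* $z_j=\log M_{k(j)}$. While $\max_jz_j>0$, perform the following round.

1. Select a mode that satisfies (7) for $\boldsymbol\omega=\nabla V(\boldsymbol z)$, and announce it in $b$ control steps.
2. Perform $L$ data steps in this mode.
3. Subtract from each $z_j$ the scores earned by task $j$ in the $L$ delivered frames.

*Phase 2.*

1. Announce "stop" in $b$ control steps.
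2. For each task $j$, keep the lower layers at their true values and order the candidates for $m_{k(j)}$ by decreasing product of their metrics over the delivered frames. Break ties by index.
3. Send the rank $\varrho_j$ of the true message in unary, using $\varrho_j$ control steps.

A receiver that knows the control bits and the positions of the frames can recover the layers up to its own, one after another, without error.

**Performance of the Algorithm**

**Proposition 8.** There is a constant $C$ such that, whenever $\log M_k\le\nu R_k$ for all $k$, the duration $T$ of Algorithm I satisfies

$$\mathbb E\,e^{hT}\le Ce^{\sigma\nu}.$$

This holds for all message values and conditionally on any past.

*Proof.* Let $K$ be the number of rounds. Let $t_i$ and $\boldsymbol z_i$ be the elapsed time and the deficits after $i$ rounds. Given the past, if round $i+1$ takes place, then

$$\begin{aligned}
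\mathbb E\,e^{h(t_{i+1}-t_i)+V(\boldsymbol z_{i+1})-V(\boldsymbol z_i)}&\le B^b\big(2e^{(h-h')\ell}\big)^L\,e^{\sigma(L\ell I)^2/(2s)}&&\text{by Obs. 3, Lemma 7 and (7)}\\
&\le\tfrac12&&\text{by (8).}
\end{aligned}$$

Hence $\mathbb E[e^{ht_i+V(\boldsymbol z_i)};K\ge i]\le2^{-i}e^{V(\boldsymbol z_0)}$.

On $\{K\ge i\}$ we have $V(\boldsymbol z_i)\ge-\sigma L\ell I$, because some deficit was positive before round $i$, or else $i=0$. It follows that $K$ is finite almost surely. Summing over $i$ and using Observation 2,

$$\mathbb E\,e^{ht_K}\le2e^{\sigma L\ell I}\,|\mathcal T|^{\sigma s}\,e^{\sigma\nu}. \tag{9}$$

Phase 1 depends only on the true codeword symbols and the outputs. Condition on these, and consider task $j$. The symbols of the false candidates in layer $k(j)$ are then independent, with law $p(\cdot\,|\,U^{k(j)-1})$.

By (3), the metric product of each false candidate has mean one. The product for the true message equals $M_{k(j)}e^{-z_j}$, which is at least $M_{k(j)}$. By Markov's inequality, each false candidate ties or beats the true one with probability at most $1/M_{k(j)}$. Thus $\varrho_j-1$ is at most a binomial variable of mean at most one, and $\mathbb E\,a^{\varrho_j}\le ae^{a-1}$ for $a\ge1$.

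By Lemma 7(1) and Hölder's inequality, the duration $T-t_K$ of Phase 2 satisfies, given Phase 1,

$$\mathbb E\,e^{h(T-t_K)}\le B^b\,\mathbb E\prod_jB^{\varrho_j}\le B^b\max_j\mathbb E\,B^{|\mathcal T|\varrho_j}.$$

The right side is bounded by a constant. Together with (9), this proves the proposition. ∎

We can now complete the proof of the main result.

*Proof of Theorem 6.* Assume (1). Fix $\delta\in(0,1)$ and set $h=(1-\delta)\alpha$ and $\sigma=\alpha$, so that (6) holds. We transmit streams of rates $(1-\delta)^2\boldsymbol R$.

Let $n$ be a multiple of $\ell$. The bits arriving in slots $(i-1)n+1,\dots,in$ form block $i$, which becomes available at time $in$. The blocks are sent in order by Algorithm I. Proposition 8 applies with $\nu=(1-\delta)^2n+O(1)$. Hence, for large $n$, the service time $T_i$ of block $i$ satisfies, given the past,

$$\mathbb E\,e^{h(T_i-n)}\le\gamma,\qquad \gamma=O(e^{-\delta hn})<1.$$

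Let $F_i$ be the completion time of block $i$. If the busy period containing it begins with block $i'$, then $F_i=i'n+\rho+T_{i'}+\dots+T_i$, with $\rho$ as in Lemma 7(3). Summing over $i'$ gives

$$\mathbb E\,e^{h(F_i-in)}\le2e^{hn}\sum_{q\ge1}\gamma^q=:A<\infty.$$

By Lemma 7(4), the conditional probability that block $i$ is decoded incorrectly at time $t$ is at most $Be^{-h(t-F_i)}$. This bound holds trivially when $F_i>t$. The error probability is therefore at most $ABe^{-h(t-in)}$.

Every bit of block $i$ has deadline at least $(i-1)n+d$, so $P_e\le ABe^{hn}e^{-hd}$ for all $d$. Thus $((1-\delta)^2\boldsymbol R,\alpha')$ is achievable for every $\alpha'<h$. Letting $\delta\to0$ completes the proof. ∎

*Note:* The encoder does not depend on $d$. Hence Theorem 6 also holds under the stronger anytime requirement of [10], where one encoder must serve all delays.

## VI. Related erasure channel results

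We now turn to the channel of Example 1.

### A. Nested erasures

**Corollary 9.** For the erasure channel with public feedback, nested erasures and any input alphabet with at least two symbols, $(\boldsymbol R,\alpha)\in\mathcal A$ if and only if (1) holds.

*Proof.* Repeating a bit until receiver 1 gets it shows that $\mathsf Z(h)$ holds for all $h<-\log\epsilon_1$.

Take $\boldsymbol\lambda=(\alpha/R_1,0,\dots,0)$. Then $G_1(u_1,y_1)=\Pr(y_1|u_1)$, and the outputs in which receiver 1 is erased contribute $\epsilon_1$ to $G_0$. So (1) implies $\alpha\le-\log\epsilon_1$, and Theorem 6 applies. ∎

For two receivers, write $P_u(x)=p(x|u)$ and $r=r_1$. Then (2) becomes

$$G_0=\epsilon_2+(\epsilon_1-\epsilon_2)\Big(\mathbb E\Big[\big(\textstyle\sum_xP_U(x)^{1+\lambda_2}\big)^{r}\Big]\Big)^{1/r}+(1-\epsilon_1)\sum_x\Big(\mathbb E\big[P_U(x)^{(1+\lambda_2)r}\big]\Big)^{1/r}. \tag{10}$$

If the erasures are not nested, the same expression holds with $\epsilon_2$ replaced by $\Pr(Z_1=Z_2=0)$. Theorem 5 then gives one outer bound for each order of the receivers.

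### B. Insufficiency of linear codes

Let the input be binary, with two receivers, nested erasures and $0<\epsilon_2<\epsilon_1<1$. A code is *linear* if every input is a binary linear combination of the bits that have arrived. The coefficients may depend on $\Theta$ and on past erasures. This class contains retransmission and XOR schemes under any scheduling rule based on the erasures.

For $0\le h<-\log\epsilon_1$, define $\boldsymbol\lambda^*(h)$ by

$$\epsilon_k+(1-\epsilon_k)\,2^{-\lambda_k^*(h)}=e^{-h},\qquad k=1,2.$$

**Proposition 10.**

1. If linear codes achieve $(\boldsymbol R,\alpha)$, then $\alpha<-\log\epsilon_1$ and $\boldsymbol\lambda^*(\alpha)\cdot\boldsymbol R\le\alpha$.
2. If $\boldsymbol\lambda^*(\alpha)\cdot\boldsymbol R=\alpha$, then $((1+\delta)\boldsymbol R,\alpha)\in\mathcal A$ for some $\delta>0$.

The proof is in Appendix C. It shows where the gain comes from. A linear code decides publicly which stream a slot serves. The better code makes this decision a random function of the first message. Receiver 1 can then reweight its candidates even in a slot that only receiver 2 heard.

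## VII. Conclusion

We derived a single-letter outer bound on the fixed-delay reliability of broadcast channels with feedback, and a superposition code that meets it. The two coincide for two physically degraded receivers and for any number of receivers with nested outputs. They do so at small exponents on every such channel, and at all exponents when fast error-free signalling is possible. This settles the problem for nested erasure channels, where linear codes turn out to be suboptimal.

Three cases are not settled here: large exponents without error-free signalling, three or more physically degraded receivers whose outputs are not nested, and channels that are not degraded. Theorem 5 applies to all three, but we do not claim that it is tight for them.

## Appendix A. Proofs of Lemmas in Section III

**Proof of Lemma 2.**

1. The quantity $\Phi(\mu)^\kappa$ is a mixed norm of the array $\mu^\kappa$, with exponents $r_k/\kappa\ge1$ and $1/\kappa\ge1$. Use $(\mu+\mu')^\kappa\le\mu^\kappa+\mu'^\kappa$ and Minkowski's inequality.
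2. If $f$ has at most $M_k$ nonzero entries, Hölder's inequality gives $\|f\|_{m_k}\le M_k^{\lambda_k}\sum_{m_k}f$. Apply this for $k=N,\dots,1$.
3. All operations in $\Phi$ are homogeneous. At level $k$ each entry is replaced by two entries of half its size, which multiplies the norm by $2^{1/r_k-1}=2^{\lambda_k}$. ∎

**Proof of Lemma 3.** For a finitely supported law $q$ on nonnegative functions $g(y^k)$, define

$$(T_kq)(y^{k-1})=\sum_{y_k}\Big(\sum_gq(g)\,g(y^k)^{r_k}\Big)^{1/r_k}.$$

Since $1/r_k\ge1$, this is convex in $q$ for each $y^{k-1}$.

Let $\mathcal G_N=\{W(\cdot|x):x\in\mathcal X\}$, and let $\mathcal G_{k-1}$ consist of all $T_kq$ with $q$ finitely supported on $\mathcal G_k$. By (2), $\mathcal G_0$ is the set of values $G_0(\boldsymbol\lambda,p)$. Hence $\inf\mathcal G_0=e^{-E(\boldsymbol\lambda)}$.

Put $A_N=\mu$ and $A_{k-1}(m^{k-1},b^{k-1})=\sum_{b_k}\|A_k\|_{m_k}$, so that $A_0=\Phi(\mu)$. Define $A'_k(m^k,b^k,y^k)$ from $\mu'$ in the same way. We show by downward induction that, for each $(m^k,b^k)$, there is a $g\in\mathcal G_k$ with

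$$A'_k(m^k,b^k,y^k)\ge A_k(m^k,b^k)\,g(y^k)\quad\text{for all }y^k. \tag{11}$$

For $k=N$, take $g=W(\cdot|x(\boldsymbol m,\boldsymbol b))$.

Assume (11) for $k$, and fix $(m^{k-1},b^{k-1})$. We may suppose that $A_{k-1}>0$. Let $a(b_k)=\|A_k\|_{m_k}$. When $a(b_k)>0$, let $q_{b_k}$ be the law of the function $g$ in (11) when $m_k$ is drawn with probability $(A_k/a(b_k))^{r_k}$. Let $\bar q=\sum_{b_k}a(b_k)\,q_{b_k}/A_{k-1}$. Then

$$\begin{aligned}
A'_{k-1}&=\sum_{b_k}\sum_{y_k}\|A'_k\|_{m_k}\\
&\ge\sum_{b_k}a(b_k)\,T_kq_{b_k}&&\text{by (11)}\\
&\ge A_{k-1}\,T_k\bar q&&\text{by convexity.}
\end{aligned}$$

Since $T_k\bar q\in\mathcal G_{k-1}$, this is (11) for $k-1$. The case $k=0$ is the lemma. ∎

**Proof of Lemma 4.** On the support of $pW$, downward induction in (2) shows that every $G_k$ is positive. Hence so is every $\psi_k$.

Since $1-\lambda_kr_k=r_k$, summing over the terms with $G_k>0$ gives

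$$\sum_{y_k}\sum_{u_k}p(u_k|u^{k-1})\,G_k\,\psi_k^{-\lambda_k}=\sum_{y_k}\Big(\sum_{u_k}p(u_k|u^{k-1})\,G_k^{r_k}\Big)^{1+\lambda_k}=G_{k-1}.$$

The metrics $\psi_1,\dots,\psi_{k-1}$ do not depend on $(u_k,y_k)$. Applying the identity for $k=N,\dots,1$ proves the lemma. ∎

## Appendix B. Proof of Lemma 7

Suppose first that $\mathsf Z(h)$ holds. A control step uses the error-free protocol, and a data step takes exactly $\ell$ slots. The type of each step and the idle periods are determined by earlier control bits and the arrival times. The receivers are therefore always synchronized, and all four properties follow.

We now treat a general degraded channel. Time is divided into frames of $\ell$ slots.

*Records.* The transmitter keeps a record with one entry from $\{\mathsf D,0,1,\varnothing\}$ per frame. An entry marks a delivered data frame, a control bit, or a frame to be ignored. Each receiver keeps its own copy, which may be wrong.

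An *operation* on a copy deletes its last entry, if any, or appends an entry. The *distance* of a copy is the least number of operations that turn it into the record.

*Labels.* A frame that carries no data carries one of $J$ labels. These are $0$, $1$, $\varnothing$ and the *repair labels*, each of which prescribes at most two operations for every receiver. The number $J$ depends only on $N$.

Since receiver 1 has positive capacity, there are inputs $x,x'$ that induce different output laws at every receiver. Choose sets $A_k$ and a $\Delta>0$ with

$$\Pr(Y_k\in A_k|x)-\Pr(Y_k\in A_k|x')\ge\Delta\quad\text{for all }k.$$

Take $\ell$ to be a multiple of $J+1$, and split each frame into equal segments $0,\dots,J$. Label $j\in[J]$ is sent as $x$ in segment $j$ and $x'$ in the other segments.

Receiver $k$ computes the frequencies $f_0,\dots,f_J$ of $A_k$ in the segments. It reads label $j$ if $j$ is the only index with $f_j-f_0>\Delta/2$. Otherwise it reads $\mathsf D$. It then appends the entry it has read, or performs its repair operations.

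Call a frame *bad* if some receiver misreads it. In a data frame all the frequencies have the same mean. So, in a frame of any kind, all readings are correct when every frequency is less than $\Delta/4$ from its mean. By Hoeffding's inequality, for large $\ell$ and given the past,

$$\Pr(\text{bad})\le2N(J+1)\,e^{-\Delta^2\ell/(8(J+1))}\le e^{-c\ell},\qquad c=\frac{\Delta^2}{16(J+1)}.$$

We set $\alpha_0=c/15$.

*Discipline.* Through feedback, the transmitter knows all the copies.

- If all distances are zero, it attempts the pending step, or sends $\varnothing$ if none is pending. If the frame is not bad, it records the corresponding entry, and all distances remain zero. If the frame is bad, it records $\varnothing$ and later attempts the step again, with a fresh codebook.
- If some distance is positive, it records $\varnothing$ and sends a repair label. For each receiver, the label gives the first two operations of a shortest conversion of its copy into the extended record, or the whole conversion if that is shorter.

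Extending the record raises a distance by at most one. Hence a repair frame that is not bad lowers the largest distance by at least one. A bad frame raises it by at most three.

*Outages.* An *outage* consists of a bad frame sent when all distances were zero, together with the repair frames that follow it. For a frame that begins with all distances zero, let $S$ be the length of the outage it starts, with $S=0$ if the frame is not bad.

If $S\ge i\ge1$, then at least $i/4$ of the first $i$ frames are bad. Hence, for large $\ell$ and given the past,

$$\Pr(S\ge i)\le2^ie^{-c\ell i/4}\le e^{-c\ell i/5}. \tag{12}$$

Let $h<\alpha_0$, and take $\ell$ large enough that $\sum_{i\ge1}e^{(h-c/5)\ell i}\le\frac12$.

*Properties 1 and 2.* A step consists of some number of outages followed by one frame that is not bad. By (12), each outage contributes a factor of at most $\frac12$ to the exponential moment. The last frame contributes at most $e^{h\ell}\,\mathbb E_0f$, with $f=1$ for a control step. Summing over the number of outages gives $2e^{h\ell}\,\mathbb E_0f$.

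*Property 3.* The wait is the remainder of an outage in progress. Summing (12) over the frame at which that outage began gives, for $i\ge1$,

$$\Pr(\rho\ge i\ell)\le\sum_{i'\ge1}e^{-c\ell(i+i')/5}\le e^{-c\ell i/5}.$$

Hence $\mathbb Ee^{h\rho}\le2$.

*Property 4.* Let $F'=F/\ell$ and $t'=\lfloor t/\ell\rfloor$. All distances are zero after frame $F'$. After frame $t'$, either they are all zero or an outage has been in progress for some number $i\ge1$ of frames. In the latter case every distance is at most $3i$, so every copy contains the first $t'-3i$ entries of the record.

A copy can therefore fail to contain the first $F'$ entries only if $i>(t'-F')/3$. By (12), given the past up to $F$, this has probability at most

$$\sum_{i>(t'-F')/3}e^{-c\ell i/5}\le2e^{-c\ell(t'-F')/15}\le2e^{c\ell/15}\,e^{-h(t-F)}.$$

All four properties hold with $B=2e^{c\ell/15}$. ∎

## Appendix C. Proof of Proposition 10

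*Part 1.* Suppose that the conclusion fails. The function $h\mapsto\boldsymbol\lambda^*(h)\cdot\boldsymbol R$ increases continuously from $0$ to $\infty$, and it reaches the value $\alpha$ at some $h_0<\alpha$. For $h$ slightly below $h_0$, the vector $\boldsymbol\lambda=\boldsymbol\lambda^*(h)$ therefore satisfies

$$h<\boldsymbol\lambda\cdot\boldsymbol R<\alpha.$$

At time $t$, let $\mathcal V$ be the space of linear forms in the bits that have arrived, and let $\mathcal V_1$ be the subspace of forms in stream 1. Let $\mathcal S_1\subseteq\mathcal S_2$ be the spans of the forms received by the two receivers. Define

$$u_t=\dim(\mathcal S_1+\mathcal V_1)-\dim\mathcal S_1,\qquad v_t=\dim\mathcal V-\dim(\mathcal S_2+\mathcal V_1).$$

An arriving bit raises $u$ or $v$ by one, according to its stream. For the transmitted form there are two cases.

- If it lies in $\mathcal S_1+\mathcal V_1$, then $v$ is unchanged. Moreover, $u$ falls by at most one, and only when $Z_1=1$.
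- Otherwise $u$ is unchanged. Moreover, $v$ falls by at most one, and only when $Z_2=1$.

In both cases the channel use multiplies the conditional mean of $2^{\lambda_1u+\lambda_2v}$ by at least $e^{-h}$.

Let $\mathcal E_t$ be the event that, up to time $t$, every bit of each stream $k$ was in $\mathcal S_k$ at its deadline. A bit outside $\mathcal S_k$ is decoded incorrectly with probability $\frac12$. Hence $\Pr(\mathcal E_{t-1}\setminus\mathcal E_t)\le2n_0P_e$.

On $\mathcal E_{t-1}$ we have $2^{\lambda_1u_t+\lambda_2v_t}\le\Gamma$, with $\Gamma$ as in (5). So $\varphi_t=\mathbb E[2^{\lambda_1u_t+\lambda_2v_t};\mathcal E_t]$ satisfies $\varphi_0=1$, $\varphi_t\le\Gamma$ and

$$e^{-h}\,2^{\lambda_1a_1(t)+\lambda_2a_2(t)}\,\varphi_{t-1}\le\varphi_t+2\Gamma n_0P_e.$$

The summation in the proof of Theorem 5, with $\kappa=1$ and $\eta=\boldsymbol\lambda\cdot\boldsymbol R-h$, gives $P_e\ge c'e^{-d\,\boldsymbol\lambda\cdot\boldsymbol R}$ for a constant $c'>0$. For large $d$ this contradicts $P_e\le e^{-\alpha d}$.

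*Part 2.* In (10), let $U$ take the values $0,1,*$ with probabilities $\theta/2,\ \theta/2,\ 1-\theta$. Let $X=U$ when $U\ne *$, and let $X$ be uniform when $U=*$. Then $G_0$ equals

$$\beta_\theta(\boldsymbol\lambda)=\epsilon_2+(\epsilon_1-\epsilon_2)\big(\theta+(1-\theta)2^{-\lambda_2r}\big)^{1/r}+(1-\epsilon_1)\big(\theta\,2^{-\lambda_1r}+(1-\theta)2^{-\lambda_2r}\big)^{1/r}.$$

In particular,

$$\beta_1=\epsilon_1+(1-\epsilon_1)2^{-\lambda_1},\qquad\beta_0=\epsilon_2+(1-\epsilon_2)2^{-\lambda_2}.$$

Write $\boldsymbol\lambda^*=\boldsymbol\lambda^*(\alpha)$, and consider any $\boldsymbol\lambda\ge0$ with $\boldsymbol\lambda\cdot\boldsymbol R=\alpha=\boldsymbol\lambda^*\cdot\boldsymbol R$.

- If $\boldsymbol\lambda\ne\boldsymbol\lambda^*$, then $\lambda_k>\lambda_k^*$ for some $k$. So $\beta_0$ or $\beta_1$ is smaller than $e^{-\alpha}$.
- If $\boldsymbol\lambda=\boldsymbol\lambda^*$, then $\beta_0=\beta_1=e^{-\alpha}$. Since $r<1$, $\lambda_2>0$ and $\epsilon_1>\epsilon_2$, the function $\beta_\theta$ is strictly convex in $\theta$. So $\beta_{1/2}<e^{-\alpha}$.

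Thus $E>\alpha$ on the compact set $\{\boldsymbol\lambda\ge0:\boldsymbol\lambda\cdot\boldsymbol R=\alpha\}$. By lower semicontinuity, the same holds on a neighbourhood of this set. Hence (1) holds for $((1+\delta)\boldsymbol R,\alpha)$ when $\delta$ is small, and Corollary 9 completes the proof. ∎
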